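\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\Ia{\mathcal I_\alpha}
\def\Iu{\mathcal I_1}
\def\H{\mathcal H}
\def\CC{\mathcal C}
\def\Cap{\operatorname{Cap}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\inte{\operatorname{int}}
\def\les{\lesssim}
\def\ges{\gtrsim}
\def\eps{\varepsilon}
\def\vphi{\varphi}

\title{Regularity and singularities of convex charged drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider convex bodies in $\R^N$ which minimize, at fixed volume, the sum of the perimeter and of the Riesz equilibrium energy of exponent $\alpha\in[0,N)$. Goldman, Novaga and Ruffini proved that they are $C^{1,1}$ if $N=2$ and $\alpha=0$. We prove this for every charge when $N=2$ and $\alpha$ is arbitrary, and when $\alpha\ge N-1$. For the Coulomb interaction in $\R^3$, minimizers have no edges and at most finitely many conical points, none of them blunter than Taylor's cone. For small charges we settle the whole range of exponents: minimizers are balls if $\alpha\ge N-3$, whereas if $\alpha<N-3$ they fail to be $C^{1,1}$ for every positive charge. Finally, among bodies of revolution in $\R^3$, Coulomb minimizers do develop a conical tip for large charges.
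\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $\alpha\in[0,N)$ and $Q>0$. This paper deals with the regularity of the solutions of
\begin{equation}\label{pb}
\min\left\{\F(E):=P(E)+Q^2\Ia(E)\ :\ E\subset\R^N\text{ convex body},\ |E|=1\right\}.
\end{equation}
Here $P$ is the perimeter, and $\Ia(E)$ is the minimum of
\[
I(\mu):=\iint k_\alpha(x-y)\,d\mu(x)\,d\mu(y)
\]
over the probability measures on $E$, where $k_\alpha(x):=|x|^{-\alpha}$ for $\alpha>0$ and $k_0(x):=-\log|x|$.

For $N=3$ and $\alpha=1$, $\F$ is Rayleigh's energy of a conducting drop with charge $Q$ \cite{Ray}. Without convexity the minimum is not attained when $\alpha<N-1$ \cite{GNR1}. Goldman, Novaga and Ruffini introduced the convexity constraint in \cite{GNR2} and showed that \eqref{pb} always has a solution. Their main theorem says that minimizers are $C^{1,1}$ for $N=2$ and $\alpha=0$, and they deduced that in this case minimizers are disks for small $Q$. They also predicted that for $N=3$ conical singularities with a prescribed angle, the Taylor cones \cite{Tay}, appear at a critical charge. Regularity in higher dimension, the occurrence of cones, and the stability of the ball for other kernels are among the questions raised in \cite{GR}.

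Later, Lamboley and Prunier \cite{LP}, building on \cite{CCL}, proved $C^{1,1}$ regularity in every dimension for convex minimizers of the perimeter plus a term whose variation is controlled by the variation of the volume. Such a control is not available for $\Ia$, because the charge concentrates at corners. For small $Q$, Prunier \cite{Pr} proved that balls solve \eqref{pb} when $N\ge3$ and $\alpha=N-2$. For $\alpha\ge N-1$ this holds even without convexity \cite{GNR3}, and for $\alpha=N-1$ the exact threshold of the unconstrained problem is known \cite{MNR,LS}. To our knowledge, no regularity result for \eqref{pb} valid for all charges was available beyond \cite{GNR2}.

Our first result extends the theorem of \cite{GNR2} to all kernels in the plane, and to a range of kernels in every dimension.

\begin{theorem}\label{thA}
Let $N=2$ and $\alpha\in[0,2)$, or $N\ge3$ and $\alpha\in[N-1,N)$. Then, for every $Q>0$, all minimizers of \eqref{pb} are of class $C^{1,1}$.
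\end{theorem}

The next result covers the Coulomb case. Let $T_x$ be the tangent cone of $E$ at $x\in\partial E$. In Section \ref{secpot} we recall the characteristic exponent $\gamma(T)$ of a convex cone $T$. For $\alpha=N-2$ it is the degree of the positive homogeneous harmonic function in $\R^N\setminus T$ which vanishes on $\partial T$.

\begin{theorem}\label{thB}
Let $N\ge3$, $\alpha\in[N-2,N-1)$ and $Q>0$. Let $E$ be a minimizer of \eqref{pb} and let $\Sigma$ be the set of points where $E$ has more than one supporting hyperplane. Then:
\begin{itemize}
\item[(i)] $\gamma(T_x)\le (N-1-\alpha)/2$ for every $x\in\Sigma$;
\item[(ii)] $\Sigma$ is closed, has $\sigma$-finite $\H^{N-3}$ measure, and is finite if $N=3$;
\item[(iii)] near each point outside $\Sigma$, $\partial E$ is $C^{1,\beta}$ for some $\beta>0$, and one can take $\beta=1$ if the tangent hyperplane at that point does not meet $\Sigma$.
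\end{itemize}
In particular, a $C^1$ minimizer is $C^{1,1}$.
\end{theorem}

For $N=3$ and $\alpha=1$ the bound in (i) is $1/2$. The circular cone with this exponent is Taylor's cone, of half-angle about $49.3^\circ$. Thus the tangent cone at a singular point cannot contain a wider circular cone.

It is natural to ask whether $C^{1,1}$ regularity holds for all $N$ and $\alpha$, at least for small charges. It does not, and we find the exact range.

\begin{theorem}\label{thC}
Let $N\ge 2$ and $\alpha\in[0,N)$.
\begin{itemize}
\item[(i)] If $\alpha\ge N-3$ and $Q$ is small enough, balls are the only minimizers of \eqref{pb}.
\item[(ii)] If $\alpha<N-3$, then for every $Q>0$ no minimizer of \eqref{pb} is of class $C^{1,\beta}$ with $\frac{\alpha+2}{N-1}<\beta\le1$. In particular, minimizers are never $C^{1,1}$, and never balls.
\end{itemize}
\end{theorem}

Part (i) was known for $\alpha=N-2$ and for $\alpha\ge N-1$. Part (ii) shows that the theorem of \cite{GNR2} fails for the logarithmic kernel in every dimension $N\ge4$. Heuristically, a perturbation of the sphere with frequency $k$ costs $k^2$ in perimeter and gains $k^{N-1-\alpha}$ in electrostatic energy, which explains the threshold.

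As in \cite{GNR2,CCL,LP}, we prove regularity by cutting off caps. The main difficulty for $N\ge3$ is that a cap near a given point may be very long, and may reach singular points far away. We bound the non-local term by an average of the potential over the cap, and we use convexity to show that the bad points contribute little to this average.

Eventually, we turn to the existence of cones in the physical case.

\begin{theorem}\label{thD}
Let $N=3$, $\alpha=1$ and $\theta>0$. For $Q$ large enough, every minimizer $E$ of $\F$ among convex bodies of revolution of unit volume satisfies, up to a rigid motion,
\[
0\in E\subset\{(x_1,x')\in\R\times\R^2:\ |x'|\le\theta x_1\}.
\]
\end{theorem}

In this class, therefore, a conical tip does appear. Its angle is not a fixed one, since it tends to zero as $Q\to+\infty$.

We do not know whether the minimizers of \eqref{pb} are bodies of revolution. For \eqref{pb} itself, Theorem \ref{thD} only shows that highly charged minimizers are either singular or not axially symmetric, and whether $\Sigma$ can be nonempty in Theorem \ref{thB} remains open. We also have no regularity result for large $Q$ when $N-3\le\alpha<N-2$.

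\section{Equilibrium measures and the volume constraint}

We collect here the facts used in all the proofs. Convex bodies are compact with nonempty interior, and $h_E$ is the support function of $E$. We write $f\les g$ if $f\le Cg$ for some constant $C$, and $f\sim g$ if also $g\les f$.

The following is classical \cite{La}. A convex body $E$ has an equilibrium measure $\mu$, that is a probability measure on $E$ with $I(\mu)=\Ia(E)$. Its potential $u:=k_\alpha*\mu$ satisfies
\begin{equation}\label{frost}
u\le\Ia(E)\ \text{ on }\supp\mu,\qquad u\ge\Ia(E)\ \text{ a.e. in }E.
\end{equation}
If $\alpha<N-2$ then $u$ is strictly superharmonic, so \eqref{frost} gives $\supp\mu\subset\partial E$.

If $\alpha\ge N-2$ and $\alpha>0$, we set $\Cap(E):=1/\Ia(E)$, $\mu_E:=\Cap(E)\mu$ and $u_E:=k_\alpha*\mu_E$. The function $u_E$ is continuous, is at most $1$, equals $1$ on $E$, and increases with $E$. For convex bodies $E'\subset E$ we have $\int u_{E'}\,d\mu_E=\int u_E\,d\mu_{E'}=\Cap(E')$, and hence
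\begin{equation}\label{capdiff}
\Cap(E)-\Cap(E')=\int_{E\setminus E'}(1-u_{E'})\,d\mu_E.
\end{equation}

\begin{lemma}\label{mult}
Let $E$ be a minimizer of \eqref{pb}. There is $\lambda<\frac{N-1}{N}P(E)$ such that, for convex bodies $F$ tending to $E$ in the Hausdorff distance,
\[
\F(F)-\F(E)\ge\lambda(|F|-1)+o(|F|-1).
\]
\end{lemma}

\begin{proof}
We have $\Ia(tF)=t^{-\alpha}\Ia(F)$ for $\alpha>0$ and $\mathcal I_0(tF)=\mathcal I_0(F)-\log t$. By scaling and monotonicity, $P$ and $\Ia$ are continuous on convex bodies. Expanding $\F(E)\le\F(|F|^{-1/N}F)$ around $|F|=1$ gives the claim with $N\lambda=(N-1)P(E)-Q^2\alpha\Ia(E)$, where $\alpha\Ia(E)$ is replaced by $1$ if $\alpha=0$.
\end{proof}

\section{Decay of the potential and of the charge for $\alpha\ge N-2$}\label{secpot}

In this section and the next one, $\alpha\ge N-2$, $\alpha>0$ and
\[
s:=\frac{N-\alpha}{2}\in(0,1].
\]
We estimate $1-u_E$ and $\mu_E$ near a point of a convex body $E$, in terms of the aperture of $E$ at that point.

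We use the extension of \cite{CS}. If $s<1$, let $\mathbb X:=\R^N\times\R$, with points $X=(x,y)$ and weight $m:=|y|^{1-2s}$, and identify $\R^N$ with $\{y=0\}$. If $s=1$, let $\mathbb X:=\R^N$, $y:=0$ and $m:=1$. We denote by $\mathbb B_r(x)$ the balls of $\mathbb X$ and by $\mathbb S$ its unit sphere, which contains $S^{N-1}$. For $x\in\R^N$, the weighted volume of $\mathbb B_r(x)$ is proportional to $r^{\alpha+2}$, and $|X-x|^{-\alpha}$ is a multiple of the fundamental solution of $\mathcal L:=\operatorname{div}(m\nabla\,\cdot\,)$. The function
\[
V(X):=1-\int|X-z|^{-\alpha}\,d\mu_E(z)
\]
is continuous, takes values in $[0,1]$, vanishes on $E$ and solves $\mathcal LV=c\mu_E$ with $c>0$. It minimizes $\int|\nabla V|^2m$ among the functions which vanish on $E$ and tend to $1$ at infinity, and the minimum is $c\Cap(E)$.

For $x\in\R^N$ let
\[
M(x,r):=\Big(r^{-\alpha-2}\int_{\mathbb B_r(x)}V^2m\Big)^{1/2}.
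\]
Clearly $M(x,r)\les M(x',r')$ if $\mathbb B_r(x)\subset\mathbb B_{r'}(x')$ and $r'\les r$. By the divergence theorem, the weighted mean of $|X-z|^{-\alpha}$ over $\partial\mathbb B_t(x)$ is $\max(t,|x-z|)^{-\alpha}$. So the mean of $V$ over this sphere is
\[
V(x)+\int_{B_t(x)}\big(|x-z|^{-\alpha}-t^{-\alpha}\big)\,d\mu_E(z).
\]
Averaging over $t\in[2r,4r]$, we get
\begin{equation}\label{newton}
V(x)+r^{-\alpha}\mu_E(B_r(x))\les M(x,4r).
\end{equation}

For a Borel set $A\subset S^{N-1}$, define $\gamma=\gamma(A)\in[0,+\infty]$ by
\begin{equation}\label{eig}
\gamma(\gamma+\alpha)=\inf\Big\{\int_{\mathbb S}|\nabla\psi|^2m\ :\ \int_{\mathbb S}\psi^2m=1,\ \psi=0\text{ quasi-everywhere on }A\Big\}.
\end{equation}
It increases with $A$. For a convex cone $T$ we set $\gamma(T):=\gamma(S^{N-1}\cap\inte T)$. This is the characteristic exponent studied in \cite{BB,TTV}. The properties that we need are essentially known, and we include the short proof.

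\begin{lemma}\label{gam}
\begin{itemize}
\item[(i)] If $A$ is open in $S^{N-1}$ and nonempty, then $\gamma(A)>0$, and $\gamma(A)$ is the supremum of $\gamma(A')$ over the compact sets $A'\subset A$.
\item[(ii)] For small $\eps\ge0$, $\gamma(\{\omega_1>\eps\})\ge s-C\eps$. For $\eps=0$ equality holds.
\item[(iii)] If a convex cone $T$ has nonempty interior and contains a subspace of dimension $N-2$, then $\gamma(T)>s-\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the compact embedding of the weighted space $H^1(\mathbb S)$ in the weighted $L^2$, because nonempty open subsets of $S^{N-1}$ have positive capacity.

For $0<\gamma\le1$, the function $\Psi:=(\sqrt{x_1^2+\varrho^2}-x_1)^\gamma$ is $\gamma$-homogeneous and solves $\Psi_{x_1x_1}+\Psi_{\varrho\varrho}+\frac{1-2\gamma}{\varrho}\Psi_\varrho=0$ where it is positive. This equation is $\mathcal L\Psi=0$ in two cases:
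\[
\varrho=|y|,\ \gamma=s,\qquad\text{or}\qquad\varrho=|(x_2,y)|,\ \gamma=s-\tfrac12>0.
\]
In both cases $\Psi|_{\mathbb S}$ has finite energy, and is a positive eigenfunction with eigenvalue $\gamma(\gamma+\alpha)$ in the complement of its zero set. It is thus the first eigenfunction, which is unique up to a factor. The zero sets are a half-space and a half-hyperplane of $\R^N$ respectively, and including or excluding their relative boundaries does not affect \eqref{eig}.

The first case gives (ii) for $\eps=0$. The general case follows by changing variables with $\omega\mapsto(\omega+\eps e_1)/|\omega+\eps e_1|$, which distorts the metric and the weight by factors $1+O(\eps)$.

In (iii) we may assume $s>\frac12$, by (i). After a rotation, $\inte T$ contains $\{x_2=0,\,x_1>0\}$, so the second case gives $\gamma(T)\ge s-\frac12$. If equality held, a minimizer of \eqref{eig} for $T$ would be a multiple of $\Psi$. But $\Psi$ does not vanish a.e. on $T$.
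\end{proof}

For $x\in E$ let $A(x,r):=\{\omega\in S^{N-1}:x+r\omega\in E\}$. The next lemma is the one-phase version of the Alt--Caffarelli--Friedman formula \cite{ACF}. It was used for a similar purpose in \cite{GNR3}.

\begin{lemma}\label{decay}
Let $x\in E$ and let $g$ be a bounded measurable function such that $0\le g(t)\le\gamma(A(x,t))$ for $t\in(0,1)$. Then, with a constant depending only on $N$ and $\alpha$,
\[
M(x,r)\les\exp\Big(-\int_r^1\frac{g(t)}{t}\,dt\Big)\qquad\text{for }0<r\le1.
\]
\end{lemma}

\begin{proof}
Take $x=0$ and set
\[
H(r):=\int_{\mathbb S}V(r\omega)^2m,\qquad J(r):=\int_{\mathbb B_r}|X|^{-\alpha}|\nabla V|^2m.
\]
Since $V=0$ on $\supp\mu_E$, testing the equation with $V$ gives $r^{\alpha+1}H'(r)=2\int_{\mathbb B_r}|\nabla V|^2m$. As $H(0)=0$, an integration by parts yields $2J=rH'+\alpha H$. Integrating over $(1,2)$ we get $J(1)\les1$. Moreover $H$ is nondecreasing, so $M(0,r)^2\les H(r)\les J(r)$. For a.e. $r$, \eqref{eig} gives
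\[
rJ'(r)\ge\int_{\mathbb S}\big(r^2(\partial_rV)^2+g^2V^2\big)m+\alpha gH\ge g\,(rH'+\alpha H)=2gJ.
\]
It remains to integrate this inequality from $r$ to $1$.
\end{proof}

\section{Regularity of minimizers for $\alpha\ge N-2$}

In this section we prove Theorems \ref{thA} and \ref{thB}. We fix a minimizer $E$ and assume that $B_{r_0}\subset E\subset B_{R_0}$. Constants may depend on $E$ and $Q$.

For $e\in S^{N-1}$ and small $\delta>0$, the \emph{cap of height $\delta$} in the direction $e$ and its \emph{base} are
\[
\CC:=\{x\in E:x\cdot e\ge h_E(e)-\delta\},\qquad\Omega:=\{x\in E:x\cdot e=h_E(e)-\delta\}.
\]
We denote by $\rho$ the inradius of $\Omega$ in its hyperplane. We first show that regularity follows from a lower bound on $\rho$. The choice of the cap is a variant of the one in \cite{CCL,LP}.

\begin{lemma}\label{caps}
Let $U$ be open and $\beta\in(0,1]$. If $\delta\les\rho^{1+\beta}$ for all caps of small height which meet $U$, then $\partial E\cap U$ is locally $C^{1,\beta}$.
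\end{lemma}

\begin{proof}
Let $x_1,x_2\in\partial E\cap U$ have outer unit normals $n_1\ne n_2$, and let $d>|x_1-x_2|$ be small. Write $n_{1,2}=e\cos\vartheta\pm\tau\sin\vartheta$, with $e,\tau$ orthonormal and $\vartheta\in(0,\pi/2]$. Since $n_i\cdot x_i\ge r_0$, we have $\cos\vartheta\ges1$.

Now translate $x_1$ to the origin. Every $x\in E$ satisfies $x\cdot n_1\le0$ and $x\cdot n_2\le x_2\cdot n_2\le x_2\cdot(n_2-n_1)\le2d\sin\vartheta$. Therefore
\[
(x\cdot e)\cos\vartheta+|x\cdot\tau|\sin\vartheta\le2d\sin\vartheta\qquad\text{on }E.
\]
The cap $E\cap\{x\cdot e\ge-d\sin\vartheta\}$ thus contains $x_1$ and has height $\delta\sim d\sin\vartheta$. Its base lies in $\{|x\cdot\tau|\le3d\}$, so $\rho\le3d$. The assumption gives $|n_1-n_2|=2\sin\vartheta\les d^\beta$, and we let $d\downarrow|x_1-x_2|$.
\end{proof}

We pass to the main result of the section.

\begin{theorem}\label{main}
Let $\Sigma':=\{x\in\partial E:\gamma(T_x)\le s-\frac12\}$ and $x_0\in\partial E\setminus\Sigma'$. Then $\partial E$ is $C^{1,\beta}$ near $x_0$ for some $\beta>0$. If the tangent hyperplane at $x_0$ does not meet $\Sigma'$, then $\partial E$ is $C^{1,1}$ near $x_0$.
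\end{theorem}

\begin{proof}
Let $\CC$ be a cap of small height $\delta$, let $p\in\CC$ be a point with $p\cdot e=h_E(e)$, and set
\[
E':=\overline{E\setminus\CC},\qquad G:=\CC+\overline B_\delta,\qquad a:=\H^{N-1}(\Omega).
\]
By Lemma \ref{mult},
\begin{equation}\label{compare}
P(E)-P(E')\les\Ia(E')-\Ia(E)+|\CC|.
\end{equation}

\medskip
\emph{Step 1 (Volume estimate).} Since $E$ contains the convex hull of $p$ and $B_{r_0}$, we have $\delta\les\rho$. For $x\in\CC$, the segment $[0,x]$ crosses $\Omega$ at distance $\les\delta$ from $x$. Hence $G\subset\Omega+B_{C\delta}$, and since $\Omega$ contains a disk of radius $\rho\ges\delta$,
\begin{equation}\label{vol}
|\CC|\le|G|\les\delta a.
\end{equation}

\medskip
\emph{Step 2 (Perimeter estimate).} We have $P(E)-P(E')=P(\CC)-2a$, and $\CC$ contains the cone with vertex $p$ and base $\Omega$. Let $n$ be the outer normal of $\partial\Omega$ in the hyperplane of $\Omega$. The lateral area of this cone is
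\[
\frac1{N-1}\int_{\partial\Omega}\sqrt{\delta^2+((z-p)\cdot n)^2}\,d\H^{N-2}(z)\ge\sqrt{\Big(\frac{\delta\,\H^{N-2}(\partial\Omega)}{N-1}\Big)^2+a^2}.
\]
Here we used the triangle inequality and $\int_{\partial\Omega}(z-p)\cdot n=(N-1)a$. By convexity of $\Omega$ we have $a\le\rho\,\H^{N-2}(\partial\Omega)$. The perimeter is monotone on convex sets and $\delta\les\rho$, so
\begin{equation}\label{per}
P(E)-P(E')\ges a\,\frac{\delta^2}{\rho^2}.
\end{equation}

\medskip
\emph{Step 3 (Non-local energy estimate).} Let $t:=1-\delta/h_E(e)$, so that $tE\subset E'$. Let $x\in\CC$ and $z\in B_\delta(x)\subset G$. Since $|x/t-z|\les\delta$, \eqref{newton} gives, for a suitable constant $K\ge4$,
\[
1-u_{E'}(x)\le1-u_{tE}(x)=V(x/t)\les M(z,K\delta).
\]
We average over $z$ and insert the result in \eqref{capdiff}. By Fubini's theorem and \eqref{newton},
\[
\Cap(E)-\Cap(E')\les\delta^{-N}\int_GM(z,K\delta)\,\mu_E(B_\delta(z))\,dz\les\delta^{-2s}\int_GM(z,K\delta)^2\,dz.
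\]
The left-hand side is comparable to $\Ia(E')-\Ia(E)$. Together with \eqref{compare}, \eqref{vol} and \eqref{per}, this yields
\begin{equation}\label{key}
\frac{\delta^2}{\rho^2}\les\delta+\frac{\delta^{1-2s}}{|G|}\int_GM(z,K\delta)^2\,dz.
\end{equation}

\medskip
\emph{Step 4 ($C^{1,\beta}$ regularity).} Since $B_{r_0}\subset E$, there is $r_*\in(0,1)$ such that $A(x,r)$ contains a spherical cap of fixed radius for all $x\in E$ and $r\le r_*$. By Lemma \ref{gam}(i), $\gamma(A(x,r))\ge\gamma_0>0$ for such $x$ and $r$. As $s-\frac12\le\frac12$, we can choose $\gamma_1$ with
\[
\max\big(s-\tfrac12,0\big)<\gamma_1<\min\big(\gamma(T_{x_0}),\gamma_0+\tfrac12\big).
\]
Replacing $\gamma_0$ by $\min(\gamma_0,\gamma_1)$, we have $0\le\gamma_1-\gamma_0<\frac12$. Also $\gamma_1<s$, because $T_{x_0}$ lies in a half-space.

Choose a compact set $A\subset S^{N-1}\cap\inte T_{x_0}$ with $\gamma(A)\ge\gamma_1$. For some $r_1\le r_*$ we have $x_0+r_1A\subset\inte E$. Hence there is a neighborhood $U$ of $x_0$ such that $z_0+[0,r_1]A\subset E$ for all $z_0\in U\cap E$.

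Suppose that $\CC$ contains a point $z_0\in U$. By convexity, every point $x\in tz_0+(1-t)E$ with $t\in(0,1]$ satisfies $A\subset A(x,r)$ for $r\le tr_1$. We apply Lemma \ref{decay} with $g=\gamma_1$ on $(0,tr_1)$, $g=\gamma_0$ on $(tr_1,r_*)$ and $g=0$ on $(r_*,1)$. This gives
\begin{equation}\label{spread}
M(x,r)\les r^{\gamma_1}t^{\gamma_0-\gamma_1}\qquad\text{for }r\le1.
\end{equation}
For $z\in G$, let $t(z)$ be the largest $t\in[0,1]$ such that $z\in tz_0+(1-t)G$. Then $|\{t(z)\ge\tau\}|=(1-\tau)^N|G|$. Moreover, $z$ lies within distance $\delta$ of a point to which \eqref{spread} applies with $t=t(z)$. Therefore
\[
\frac1{|G|}\int_GM(z,K\delta)^2\,dz\les\delta^{2\gamma_1}\int_0^1t^{-2(\gamma_1-\gamma_0)}\,dt\les\delta^{2\gamma_1}.
\]
Now \eqref{key} gives $\delta^2/\rho^2\les\delta^\kappa$ with $\kappa:=1-2s+2\gamma_1\in(0,1)$. By Lemma \ref{caps}, $\partial E$ is $C^{1,\beta}$ near $x_0$, with $1+\beta=2/(2-\kappa)$.

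\medskip
\emph{Step 5 ($C^{1,1}$ regularity).} Let $F$ be the intersection of $E$ with its tangent hyperplane at $x_0$, and assume that $F\cap\Sigma'=\emptyset$. By Step 4 and compactness, $\partial E$ is uniformly $C^{1,\beta}$ in a neighborhood of $F$, for some $\beta>0$. For $x\in\partial E$ close to $F$ and small $r$, the set $A(x,r)$ thus contains a rotated copy of $\{\omega_1>Cr^\beta\}$. By Lemma \ref{gam}(ii) we can apply Lemma \ref{decay} with $g(r)=s-Cr^\beta$ for small $r$, and we get $M(x,r)\les r^s$.

If a cap has small height and contains a point close to $x_0$, then its direction is close to the normal at $x_0$. So the cap lies in a small neighborhood of $F$. Each $z\in G$ is within distance $2\delta$ of $\partial E$, whence $M(z,K\delta)\les\delta^s$. Now \eqref{key} reads $\delta\les\rho^2$, and Lemma \ref{caps} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
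The case $N=2$, $\alpha=0$ is \cite[Theorem 1.2]{GNR2}. In the other cases $\Sigma'=\emptyset$. This follows from Lemma \ref{gam}(iii) if $N=2$, and from Lemma \ref{gam}(i) if $\alpha\ge N-1$, that is if $s\le\frac12$. Theorem \ref{main} then applies at every point with $\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Theorem \ref{main} gives $\Sigma\subset\Sigma'$, and Lemma \ref{gam}(ii) gives the converse inclusion. This proves (i) and (iii), and shows that $\Sigma$ is closed. By Lemma \ref{gam}(iii), the normal cone at a point of $\Sigma$ has dimension at least $3$. For any convex body, the set of such points has $\sigma$-finite $\H^{N-3}$ measure \cite[Section 2.2]{Sch}.

Let $N=3$ and suppose that $x_j\in\Sigma\setminus\{x\}$ converge to $x$. We may assume that $e_j:=(x_j-x)/|x_j-x|\to e\in T_x$. For large $j$, the cone $\inte T_{x_j}$ contains any given compact subset of $\inte T_x$, and $-e_j\in T_{x_j}$. Hence it contains any given compact subset of
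\[
\inte T_x-[0,+\infty)e=\inte(T_x+\R e).
\]
The cone $T_x+\R e$ contains a line. By Lemma \ref{gam}(i) and (iii), $\gamma(T_{x_j})>s-\frac12$ for large $j$, a contradiction. So the compact set $\Sigma$ is finite.
\end{proof}

\section{Minimality of the ball for $\alpha\ge N-3$ and $Q$ small}

In this section we prove Theorem \ref{thC}(i). The case $N=2$, $\alpha=0$ is \cite[Corollary 1.3]{GNR2} and we exclude it. After rescaling, the prescribed volume is that of the closed unit ball $B$. We denote by $\sigma$ the uniform probability measure on $S^{N-1}$ and by $\|\cdot\|$ the norm of $L^2(\sigma)$.

\begin{proposition}\label{near}
Let $\alpha\ge N-3$. There are $\eps,C>0$ with the following property. If $E$ is a convex body with $|E|=|B|$ and $\partial E=\{e^{\vphi(\xi)}\xi:\xi\in S^{N-1}\}$, where $\|\vphi\|_{W^{1,\infty}}\le\eps$, then
\[
\Ia(B)-\Ia(E)\le C\|\nabla\vphi\|^2.
\]
\end{proposition}

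\begin{proof}
The volume constraint reads $\int e^{N\vphi}\,d\sigma=1$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int\vphi\,d\sigma\le0\qquad\text{and}\qquad\int e^{b\vphi}\,d\sigma\le1\quad\text{for }0\le b\le N.
\end{equation}

\emph{Step 1 (The case $\alpha\ge N-2$).} We follow the idea of \cite{Pr}. Let $V(\varrho,y)$, with $\varrho=|x|$, be the function of Section \ref{secpot} for the ball $B$. We use $V(e^{-\vphi(x/|x|)}|x|,y)$ as a test function for $\Cap(E)$. In polar coordinates we find
\[
\Cap(E)\le a_1\int e^{(N-2)\vphi}(1+|\nabla\vphi|^2)\,d\sigma+a_2\int e^{N\vphi}\,d\sigma,
\]
where $a_1,a_2\ge0$ are the contributions of $\partial_\varrho V$ and $\partial_yV$ to $\Cap(B)=a_1+a_2$. By \eqref{jensen}, $\Cap(E)\le\Cap(B)+C\|\nabla\vphi\|^2$, which gives the claim.

\medskip
\emph{Step 2 (Reduction to the sphere).} From now on $N-3\le\alpha<N-2$, so the equilibrium measure of $E$ lies on $\partial E$. Let $\hat\mu$ be its radial projection on $S^{N-1}$. Write $e^{-\alpha\vphi/2}\hat\mu=a\nu$, where $\nu$ is a probability measure and $a>0$ is close to $1$. Set $\psi:=\nu-\sigma$, so that $I(\nu)=I(\sigma)+I(\psi)$.

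By the Funk--Hecke formula, $k_\alpha$ acts on spherical harmonics of degree $k\ge1$ as multiplication by a positive constant times
\[
\frac{\Gamma(k+\alpha/2)}{\Gamma(k+N-1-\alpha/2)}\sim k^{\alpha+1-N}\ge k^{-2}.
\]
This is where we use $\alpha\ge N-3$. It follows that, for Lipschitz functions $\phi$,
\begin{equation}\label{dual}
\Big|\int\phi\,d\psi\Big|\les\|\nabla\phi\|\,I(\psi)^{1/2}.
\end{equation}
For $x=e^{\vphi(\xi)}\xi$ and $y=e^{\vphi(\eta)}\eta$ we have
\[
|x-y|^2=e^{\vphi(\xi)+\vphi(\eta)}\Big(|\xi-\eta|^2+4\sinh^2\tfrac{\vphi(\xi)-\vphi(\eta)}2\Big).
\]
We define
\[
D(\nu,\nu'):=\iint\frac{(\vphi(\xi)-\vphi(\eta))^2}{|\xi-\eta|^{\alpha+2}}\,d\nu(\xi)\,d\nu'(\eta).
\]
If $\alpha>0$, the identity above gives $\Ia(E)\ge a^2(I(\nu)-CD(\nu,\nu))$, where $1/a=\int e^{\alpha\vphi/2}\,d\nu$. If $\alpha=0$, it gives $\mathcal I_0(E)\ge I(\nu)-\int\vphi\,d\nu-CD(\nu,\nu)$. In both cases \eqref{jensen} and \eqref{dual} yield
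\begin{equation}\label{lower}
\Ia(E)\ge I(\sigma)+\tfrac12I(\psi)-C\|\nabla\vphi\|I(\psi)^{1/2}-CD(\nu,\nu).
\end{equation}

\medskip
\emph{Step 3 (Estimate of the remainder).} We have no bound on the density of $\nu$, and we use its positivity instead. We decompose the kernels into indicator functions of balls $O=B_r(z)\subset\R^N$, as in \cite{FdL}. With constants $c,c'>0$,
\begin{align*}
D(\nu,\nu')&=c\int_0^\infty\!\!\int_{\R^N}\iint_{O\times O}(\vphi(\xi)-\vphi(\eta))^2\,d\nu\,d\nu'\,\frac{dz\,dr}{r^{N+\alpha+3}},\\
I(\psi)&=c'\int_0^\infty\!\!\int_{\R^N}\psi(O)^2\,\frac{dz\,dr}{r^{N+\alpha+1}}.
\end{align*}
The second formula holds also for $\alpha=0$, because $\psi$ has zero total mass.

Consider the integral over $O\times O$ with $\nu'=\nu$. If $\nu(O)>2\sigma(O)$, then $\nu(O)\le2\psi(O)$ and this integral is $\les\eps^2r^2\psi(O)^2$. If $0<\nu(O)\le2\sigma(O)$, we average
\[
(\vphi(\xi)-\vphi(\eta))^2\le2(\vphi(\xi)-\vphi(\zeta))^2+2(\vphi(\eta)-\vphi(\zeta))^2
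\]
over $\zeta\in O$ with respect to $\sigma$. The integral is then at most $8$ times the one with $\nu'=\sigma$. Thus
\begin{equation}\label{good}
D(\nu,\nu)\le8D(\nu,\sigma)+C\eps^2I(\psi).
\end{equation}

We write $D(\nu,\sigma)=\int\phi\,d\sigma+\int\phi\,d\psi$, where $\phi(\xi):=D(\delta_\xi,\sigma)$. The mean of $(\vphi(\xi)-\vphi(\eta))^2$ over pairs at geodesic distance $t$ is at most $t^2\|\nabla\vphi\|^2$. Hence
\begin{equation}\label{frac}
\iint\frac{(\vphi(\xi)-\vphi(\eta))^2}{|\xi-\eta|^{b+2}}\,d\sigma\,d\sigma\les\|\nabla\vphi\|^2\qquad\text{for }b<N-1.
\end{equation}
With $b=\alpha$ this bounds $\int\phi\,d\sigma$. Since $\vphi$ is Lipschitz and $\alpha+1<N-1$, the function $\phi$ is Lipschitz and
\[
|\nabla\phi(\xi)|\les\int\frac{|\vphi(\xi)-\vphi(\eta)|}{|\xi-\eta|^{\alpha+2}}\,d\sigma(\eta)\les\Big(\int\frac{(\vphi(\xi)-\vphi(\eta))^2}{|\xi-\eta|^{\alpha+3}}\,d\sigma(\eta)\Big)^{1/2}.
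\]
So \eqref{frac} with $b=\alpha+1$ gives $\|\nabla\phi\|\les\|\nabla\vphi\|$. By \eqref{dual},
\[
D(\nu,\sigma)\les\|\nabla\vphi\|^2+\|\nabla\vphi\|I(\psi)^{1/2}.
\]
We insert this and \eqref{good} in \eqref{lower}. For small $\eps$, Young's inequality gives $\Ia(E)\ge I(\sigma)-C\|\nabla\vphi\|^2$. Since $I(\sigma)\ge\Ia(B)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(i)]
Let $E$ be a minimizer with barycenter at the origin. Then
\begin{equation}\label{defi}
P(E)-P(B)\le Q^2(\Ia(B)-\Ia(E)).
\end{equation}
If $\alpha>0$ we have $\Ia(E)\ge0$. If $\alpha=0$ we have $\mathcal I_0(E)\ge-\log\operatorname{diam}E$, and $\operatorname{diam}E\les P(E)^{N-1}$ by \cite[Section 2]{GNR2}. In both cases $P(E)\to P(B)$ as $Q\to0$.

By Fuglede's theorem for convex bodies \cite{Fu}, this implies that $\|\vphi\|_{W^{1,\infty}}\to0$ and that $\|\nabla\vphi\|^2\les P(E)-P(B)$. By Proposition \ref{near}, the right-hand side of \eqref{defi} is at most $CQ^2(P(E)-P(B))$. For small $Q$ we conclude that $P(E)=P(B)$, so $E=B$.
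\end{proof}

\section{Loss of regularity for $\alpha<N-3$}

In this section we prove Theorem \ref{thC}(ii). We argue by contradiction and assume that a minimizer $E$ is $C^{1,\beta}$, with $\alpha+2<\beta(N-1)$ and $\beta\le1$. Let $\mu$ be its equilibrium measure and $u:=k_\alpha*\mu$. We first show that the strictly curved points of $\partial E$ carry no charge.

\begin{lemma}\label{nocharge}
Suppose that $0\in\partial E$ and that $x_N\ge c|x|^2$ on $E$ for some $c>0$. Then $0\notin\supp\mu$.
\end{lemma}

\begin{proof}
For small $\ell>0$, let $\eps:=\ell^{1+\beta}$ and $p:=-\eps e_N$, and let $F$ be the convex hull of $E$ and $p$.

\medskip
\emph{Step 1 (Perimeter and volume estimates).} By $C^{1,\beta}$ regularity, $E$ contains the horizontal disk of radius $\ell$ centered at $K\eps e_N$, for some constant $K$. So the supporting hyperplanes of $F$ through $p$ have slope $\les\ell^\beta$. Each point of $\partial F\setminus E$ lies on a segment $[p,y]$, with $y\in E$, contained in such a hyperplane. Then $c|y|^2\le y_N\les\ell^\beta|y|$, and hence $|y|\les\ell^\beta$.

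Thus $F$ is obtained by replacing a part of $\partial E$ with a graph of slope $\les\ell^\beta$, over a set of diameter $\les\ell^\beta$. Moreover $F\subset E+[0,p]$ and $\eps\le\ell^{2\beta}$. It follows that
\begin{equation}\label{cost}
P(F)-P(E)\les\ell^{\beta(N+1)},\qquad 0\le|F|-|E|\les\ell^{\beta(N+1)}.
\end{equation}

\medskip
\emph{Step 2 (Non-local energy estimate).} Assume that $0\in\supp\mu$, so that $u(0)\le\Ia(E)$ by \eqref{frost}. For $y\in E$ we have $|p/2-y|^2\ge|y|^2+\eps y_N$, and $y_N>0$ for $\mu$-a.e. $y$. Hence $u(p/2)\le\Ia(E)-c_1\eps$, with $c_1>0$ independent of $\ell$.

The body $F$ contains a horizontal disk centered at $p/2$ of radius $\sim\ell$. Let $\eta$ be the uniform probability measure on it. Since $\alpha+2\le N-1$, the function $x'\mapsto k_\alpha(x',d)$ is superharmonic in $\R^{N-1}$ for every $d\ne0$. Therefore
\[
\int u\,d\eta\le u(p/2)\le\Ia(E)-c_1\eps.
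\]
Fix $\alpha'>\alpha$ with $\alpha'+2<\beta(N-1)$, so that $I(\eta)\les\ell^{-\alpha'}$. For $t\in(0,\frac12)$,
\[
\Ia(F)\le I((1-t)\mu+t\eta)\le\Ia(E)-c_1t\eps+Ct^2\ell^{-\alpha'}.
\]
Taking for $t$ a small multiple of $\eps\ell^{\alpha'}$, we obtain $\Ia(E)-\Ia(F)\ges\ell^{2+2\beta+\alpha'}$. Since $2+2\beta+\alpha'<\beta(N+1)$, this and \eqref{cost} contradict Lemma \ref{mult} for small $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(ii)]
By Alexandrov's theorem, $h_E$ is twice differentiable at a.e. $\xi\in S^{N-1}$. Let $R(\xi)\ge0$ be the restriction of $D^2h_E(\xi)$ to $\xi^\perp$, and let $\lambda$ be given by Lemma \ref{mult}.

\medskip
\emph{Step 1 (Curvature bound in almost every direction).} We claim that, at each such $\xi$,
\begin{equation}\label{curv}
R(\xi)>0\qquad\text{and}\qquad\tr R(\xi)^{-1}\le\lambda.
\end{equation}
We may assume that $\xi=-e_N$ and $\nabla h_E(\xi)=0$. Then the origin is the only point of $E$ with $x_N=0$, and near it $E$ is the epigraph of a convex function $g$.

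Let $A>R(\xi)$ be a symmetric matrix, and let $q(x'):=\frac12A^{-1}x'\cdot x'$. Fix $A'$ with $R(\xi)<A'<A$. For small $\zeta\in\R^{N-1}$,
\[
g(x')\ge\zeta\cdot x'-h_E(\zeta,-1)\ge\zeta\cdot x'-\tfrac12A'\zeta\cdot\zeta.
\]
Choosing $\zeta=(A')^{-1}x'$, we get $g-q\ge c|x'|^2$ near $0$. In particular Lemma \ref{nocharge} applies, and $0\notin\supp\mu$.

For small $t>0$, we replace $g$ near $0$ by $\max(g,q+t)=:g+\phi$, where $\phi$ is supported in $\{|x'|\les\sqrt t\}$. This defines a convex body $F\subset E$ which contains $\supp\mu$, so $\Ia(F)\le\Ia(E)$. Moreover $|E|-|F|=\int\phi>0$. By convexity of the area integrand, as $t\to0$,
\[
P(F)-P(E)\le\int\frac{\nabla q\cdot\nabla\phi}{\sqrt{1+|\nabla q|^2}}=-\big(\tr A^{-1}+o(1)\big)\int\phi.
\]
Lemma \ref{mult} now gives $\tr A^{-1}\le\lambda$. Letting $A\downarrow R(\xi)$ we obtain \eqref{curv}.

\medskip
\emph{Step 2 (Conclusion).} Let $\chi_j$ be smooth probability densities on $SO(N)$ which concentrate at the identity. The functions
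\[
h_j(x):=\int_{SO(N)}h_E(Ox)\chi_j(O)\,dO
\]
are smooth away from the origin, and they are the support functions of convex bodies $E_j\to E$. The singular part of the measure $D^2h_E$ is nonnegative. So the restriction $R_j(\xi)$ of $D^2h_j(\xi)$ to $\xi^\perp$ satisfies
\[
R_j(\xi)\ge\int_{SO(N)}O^TR(O\xi)O\,\chi_j(O)\,dO\qquad\text{for every }\xi.
\]
The map $A\mapsto\tr A^{-1}$ is convex and decreasing on positive definite matrices. By \eqref{curv}, $\partial E_j$ is therefore smooth, and the sum $H_j=\tr R_j^{-1}$ of its principal curvatures is at most $\lambda$ at \emph{every} point. Placing the origin inside $E_j$, Minkowski's formula gives
\[
(N-1)P(E_j)=\int_{\partial E_j}H_j\,x\cdot n\le N\lambda|E_j|.
\]
In the limit we get $\lambda\ge\frac{N-1}NP(E)$, which contradicts Lemma \ref{mult}.
\end{proof}

\section{Conical tips as $Q\to+\infty$}

In this section $N=3$ and $\alpha=1$, and we prove Theorem \ref{thD}. The class of convex bodies of revolution is closed under Hausdorff limits, so the existence proof of \cite[Section 2]{GNR2} applies to it. For the cylinder $Z(L,w):=[0,L]\times\{|x'|\le w\}$ we use the classical formula, proved in \cite[Section 6]{GNR2},
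\begin{equation}\label{cyl}
\Iu(Z(L,w))=(2+o(1))\frac{\log(L/w)}{L}\qquad\text{as }w/L\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thD}]
It suffices to consider a sequence $Q\to+\infty$, and we may pass to subsequences. Write
\[
E=\{0\le x_1\le L,\ |x'|\le r(x_1)\},\qquad r\text{ concave},\quad w:=\max r,
\]
so that $Lw^2\sim1$. Let $T:=\{|x'|\le\theta x_1\}$. Points have zero capacity in $S^2$, so by decreasing $\theta$ we may assume that $\theta\le\frac12$ and $\gamma(T)\le\frac14$. Constants may depend on $\theta$, but not on $Q$.

\medskip
\emph{Step 1 (One end is thin).} Let $\Theta:=(Q^2\log Q)^{1/3}$. Comparison with a cylinder of length $\Theta^2$ gives $\F(E)\les\Theta$. On the other hand, $P(E)\ges w^2+Lw$ and $\Iu(E)\ge1/\operatorname{diam}E$. It follows that $Q^2/\Theta\les L\les\Theta^2$, and thus $\Lambda:=\log(L/w)\sim\log Q$. Since $E\subset Z(L,w)$, \eqref{cyl} gives $\Iu(E)\ge(2-o(1))\Lambda/L$. Hence $L\sim\Theta^2$ and
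\begin{equation}\label{scales}
\Iu(E)\sim\frac\Lambda L,\qquad Q^2\Iu(E)\sim P(E)\sim Lw\sim\frac1w.
\end{equation}

The circular cone of height $L$ and volume one has perimeter $(1+o(1))\sqrt{3\pi L}$. For every $\eps>0$ it contains a cylinder of length $(1-\eps)L$ and radius $\sim\eps w$, so its energy $\Iu$ is at most $(2+o(1))\Lambda/L$. By minimality and \eqref{scales},
\[
2\pi\int_0^Lr\le P(E)\le(1+o(1))\sqrt{3\pi L},\qquad\text{while}\qquad\pi\int_0^Lr^2=1.
\]
Along a subsequence, $r(L\,\cdot)/w$ converges on $(0,1)$ to a concave function $\bar r\not\equiv0$, and $\int\bar r^2\ge\frac43(\int\bar r)^2$. Favard's inequality \cite{Fa} states that $\int f^2\le\frac43(\int f)^2$ for nonnegative concave functions $f$ on $(0,1)$. Applied to $f=\bar r-\inf\bar r$, it forces $\inf\bar r=0$. After a reflection, $\bar r(0^+)=0$. By concavity, for large $Q$,
\begin{equation}\label{thin}
r\text{ is increasing on }[0,2w]\qquad\text{and}\qquad r(w)=o(w).
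\end{equation}

\medskip
\emph{Step 2 (The potential at scale $w$).} Let $Z:=Z(L,w)$ and $Z':=Z(L+w,w)-we_1$. The capacity is strongly subadditive \cite{La}, that is $\Cap(A\cup A')+\Cap(A\cap A')\le\Cap(A)+\Cap(A')$. Hence $c(\ell):=\Cap(Z(\ell,w))$ is concave in $\ell$, and by \eqref{cyl}
\[
\Cap(Z')-\Cap(Z)\ge\frac wL\big(c(2L)-c(L)\big)\ges\frac w\Lambda.
\]
On the other hand, \eqref{capdiff}, \eqref{newton} and $u_{Z'}\ge u_Z$ give
\[
\Cap(Z')-\Cap(Z)\le\mu_{Z'}(B_{2w})\sup_{B_{2w}}(1-u_Z)\les w\sup_{B_{8w}}(1-u_Z)^2.
\]
After scaling by $1/w$, the complement of $Z$ is a fixed Lipschitz domain near the origin. Carleson's estimate \cite{JK} therefore bounds the last supremum by $C(1-u_Z(-we_1))^2$. Set $v:=1-u_E\ge1-u_Z$. By Harnack's inequality, for each fixed $K$,
\begin{equation}\label{vw}
v(x)\ges\Lambda^{-1/2}\qquad\text{if }|x|\le Kw\text{ and }\operatorname{dist}(x,Z)\ge w.
\end{equation}

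\medskip
\emph{Step 3 (The potential at smaller scales).} The function $q(t):=r(t)/t$ is nonincreasing. Suppose that the conclusion fails, that is $q(0^+)>\theta$. By \eqref{thin} there is $t_0=o(w)$ with $q(t_0)=\theta$. For $t\in[t_0,w]$ we have $E\subset T-te_1$.

Let $\Psi$ be the positive harmonic function in $\R^3\setminus T$ which vanishes on $\partial T$ and is homogeneous of degree $\gamma(T)$. If $K=K(\theta)$ is large, the points of $\partial B_{Kw}(-te_1)$ outside $T-te_1$ are at distance at least $w$ from $Z$. By \eqref{vw} and the maximum principle, $v(x)\ges\Lambda^{-1/2}\Psi((x+te_1)/w)$ in $B_{Kw}(-te_1)\setminus(T-te_1)$. In particular,
\begin{equation}\label{vt}
v(-2te_1)\ges\Lambda^{-1/2}(t/w)^{1/4}\qquad\text{for }t\in[t_0,w].
\end{equation}

\medskip
\emph{Step 4 (Sharpening the tip).} Fix a small $\eps>0$, on which the constants below do not depend. Let $t_k:=2^kt_0$ and let $n$ be the last index with $t_n\le\eps w$. By \eqref{thin}, $q(t_n)\le\theta/2$ for large $Q$. Thus
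\[
\sum_{k=1}^n\big(q(t_{k-1})-q(t_k)\big)\ge\frac\theta2>C\eps^{1/12}\ge\sum_{k=1}^n(t_k/w)^{1/12}.
\]
So some $t=t_k\le\eps w$ satisfies $q(t/2)-q(t)\ge(t/w)^{1/12}$. Let $b+px_1$ be a supporting line of $r$ at $t$. We have $p\ge0$, $q(t)=b/t+p\le\theta$ and $q(t/2)\le2b/t+p$. Therefore
\[
(t/w)^{1/12}\le b/t\le\tfrac12,\qquad 0\le p\le\tfrac12.
\]

Let $F\supset E$ be the convex body of revolution whose profile is $b+px_1$ on $[-b,t]$ and $r$ on $[t,L]$. Then $P(F)-P(E)\les t^2$ and $|F|-1\les t^3$. Moreover, $F$ contains the closed ball $O$ of radius $b/4$ centered at $-\frac b2e_1$. The function $v$ is positive and harmonic in $\{x_1<0\}$. By Harnack's inequality, the barrier of Hopf's lemma, and \eqref{vt},
\[
\kappa:=\inf_Ov\ges\frac bt\,v(-2te_1)\ges\Lambda^{-1/2}(t/w)^{1/3}.
\]
Every positive measure $\eta$ on $F$ satisfies $\Cap(F)\ge2\eta(F)-I(\eta)$. Choosing $\eta=\mu_E+\kappa\mu_O$, we get
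\[
\Cap(F)-\Cap(E)\ge\kappa^2\Cap(O)=\kappa^2\,\frac b4\ges\frac t\Lambda\,(t/w)^{3/4}.
\]
Since $F\subset Z'$, \eqref{cyl} and \eqref{scales} give $Q^2\Iu(E)\Iu(F)\sim w\Lambda$. Hence
\[
Q^2\big(\Iu(E)-\Iu(F)\big)\ges wt\,(t/w)^{3/4}\ge\eps^{-1/4}t^2.
\]
Shrinking $F$ to unit volume decreases its perimeter. By \eqref{scales}, it increases $Q^2\Iu(F)$ by at most $Ct^3/w\le Ct^2$. Altogether,
\[
\F(|F|^{-1/3}F)-\F(E)\le\big(C-C^{-1}\eps^{-1/4}\big)t^2.
\]
For small $\eps$ this contradicts the minimality of $E$. Therefore $q(0^+)\le\theta$, that is $0\in E\subset T$.
\end{proof}

\end{document}
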